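# Impurity in a unitary Bose gas: resonance crossover and power-law orthogonality catastrophe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically, with controlled errors, the mean-field model of an impurity in a three-dimensional unitary Bose gas. For a potential of short range $R$, the root of one algebraic equation determines the binding energy, the residue and the effective mass across the whole boson-impurity resonance. At any fixed scattering length the binding energy vanishes as $R^{1/7}$. A potential with a two-body bound state builds up a universal $1/r^3$ cloud. The residue then vanishes as a power of the gas density, with an exponent fixed by the Bertsch parameter and the mass ratio, and the effective mass diverges logarithmically. We also show that the mass formula used so far for this system is only a bound, and we confine the hard-sphere energy at every radius.

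**Keywords:** Bose polaron, unitary Bose gas, orthogonality catastrophe, non-linear Schrödinger equation

## I. Introduction

Impurities in dilute Bose condensates can now be probed from weak attraction up to a scattering resonance [1]. Bose gases whose own interaction is resonant have also been produced [2]. An impurity in such a unitary medium was first considered by Hryhorchak, Panochko and Pastukhov [3], who combined a mean-field (MF) ansatz with the equation of state $\mathcal E\propto n^{5/3}$. They solved the resulting equation numerically for square wells up to the boson-impurity resonance, and for hard spheres. At resonance they found the residue and the mass within 10% of their bare values. The limit of vanishing range and wells with positive scattering length remained open.

Later analytic work concerns the dilute gas. Guenther *et al.* [4] showed that the residue vanishes as the bath becomes ideal. Massignan, Yegovtsev and Gurarie [5] matched inner and outer solutions of the Gross-Pitaevskii equation. They found that the resonant energy scales as $R^{1/3}$ and depends on the potential through a single length, and they gave order-of-magnitude estimates beyond the resonance. The corresponding mass was obtained in Ref. [6], and range effects were studied further in Ref. [7]. Point interactions have been treated rigorously for non-linear terms of degree below two [8], which excludes the degree $7/3$ of the unitary gas.

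Here we solve the model of Ref. [3] for short-range potentials. We take the matching strategy from Ref. [5] and supply error bounds that are uniform on both sides of the resonance. Beyond the resonance we find a regime that is specific to the scale-invariant medium: the cloud holds equally many atoms in every decade of distance. The result is a power-law orthogonality catastrophe, reminiscent of Anderson's [9]. All statements concern the MF functional, not the exact many-body problem.

## II. Model and method

An impurity of mass $m_I$ moves among bosons of mass $m$ and density $n$ at zero temperature. In the ansatz of Ref. [3] all bosons occupy one orbital $\phi$ attached to the impurity. At total momentum $\mathbf p$ the energy is

$$\frac{(\mathbf p-\mathbf P)^2}{2m_I}+\int d\mathbf r\left\{\frac{\hbar^2}{2m_r}|\nabla\phi|^2+\Phi|\phi|^2+\frac{3\xi\hbar^2}{5m}|\phi|^{10/3}\right\}.\tag{1}$$

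Here $\mathbf P$ is the momentum of the bosons, $m_r$ is the reduced mass and $\xi$ is the Bertsch parameter. The potential $\Phi$ is radial and vanishes for $r>R$. It is bounded, except for the hard sphere in Sec. III D. Define

$$\mu=\frac{\xi\hbar^2n^{2/3}}{m},\qquad \ell=\frac{\hbar}{\sqrt{2m_r\mu}},\qquad \eta=n\ell^3=\left(\frac{m}{2m_r\xi}\right)^{3/2}.$$

From now on all lengths, including $R$ and the boson-impurity scattering length $a$, are in units of $\ell$. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B=O(A)$.

With $\phi=\sqrt n\,u$ and $V=\Phi/\mu$, the binding energy in the thermodynamic limit is $\varepsilon_I=\eta\mu E$, where

$$E=\min_{u\ge0}\int d\mathbf r\left\{|\nabla u|^2+Vu^2+W(u)\right\},\qquad W=\tfrac35u^{10/3}-u^2+\tfrac25 .\tag{2}$$

Put $w=u-1$ and $\delta=u^2-1$. The number of atoms in the cloud and the residue [3] are

$$N=\eta\int d\mathbf r\,\delta,\qquad \ln Z=-\eta\int d\mathbf r\,w^2.\tag{3}$$

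Since $W''$ increases, $W=w^2\omega(u)$ with an increasing function $\omega$. Its values are $\omega(0)=2/5$ and $\omega(1)=\kappa^2$, where $\kappa=2/\sqrt3$. The functional is therefore coercive in $w\in H^1$, and a minimizer exists. It is positive, tends to 1 at infinity and obeys

$$-\nabla^2u+Vu+u^{7/3}-u=0.\tag{4}$$

We use the standard comparison argument [10]. Let the left-hand side of (4) be $\le0$ for $u_1>0$ and $\ge0$ for $u_2>0$. Then

$$\nabla\cdot\left[u_2^2\nabla(u_1/u_2)\right]\ge u_1u_2\left(u_1^{4/3}-u_2^{4/3}\right),\tag{5}$$

so $u_1/u_2$ has no interior maximum above 1. Hence the positive solution is unique and radial for every $V$, including wells with $a>0$. Comparison with a constant gives $u>1$ for a nonzero $V\le0$, and $u<1$ for a nonzero $V\ge0$.

For attractive potentials the function $y=rw>0$ satisfies, at $r>R$,

$$y''=rF(y/r),\qquad F(w)=(1+w)^{7/3}-(1+w),\qquad 0\le F-\kappa^2w-w^{7/3}\le\tfrac{14}9w^2.\tag{6}$$

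The inequalities follow by integrating $w^{1/3}\le\frac9{28}F''\le w^{1/3}+1$ twice. Any positive decaying solution of (6) on $[r_1,\infty)$ with $y(r_1)\le Q$ obeys

$$y(r)\le y(r_1)e^{-\kappa(r-r_1)},\qquad y(r_1)-y(r)\lesssim Q\left[r+(Q^2r)^{2/3}\right].\tag{7}$$

The first bound follows from $y''\ge\kappa^2y$. For the second, $F\lesssim w+w^{7/3}$ gives $|y'(s)|=\int_s^\infty y''dr\lesssim Q+Q^{7/3}s^{-1/3}$, which we integrate.

The effective mass is defined by the $p^2$ term of the energy. Because (2) is stationary in $u$, only the phase of $\phi$ responds at this order, as in Refs. [6,11]. A phase $\theta$ costs an energy proportional to $\int u^2|\nabla\theta|^2$ and carries a momentum proportional to $\int\delta\,\nabla\theta$. Minimizing (1) over $\theta$ at fixed $\mathbf P$, and then over $\mathbf P$, gives

$$m_I^*=m_I+m_r\eta K,\qquad K=\sup_\theta J[\theta],\qquad J=\int d\mathbf r\left\{2\delta\,\partial_z\theta-(1+\delta)|\nabla\theta|^2\right\}.\tag{8}$$

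Reference [3] uses, in place of $K$,

$$K_0=\int d\mathbf r\,\frac{\delta^2}{3+\delta}.\tag{9}$$

We relate the two by the polarization method of Hashin and Shtrikman [12]. Let $\tau=3\delta/(3+\delta)$, let $\bar\tau(r)$ be its average over the ball of radius $r$, and put $\theta_0=z\bar\tau/3$. Then $\nabla^2\theta_0=\partial_z\tau$ and $\int|\nabla\theta_0|^2=\frac13\int\tau^2$. Expanding the squares verifies the identity

$$J[\theta]=K_0-\int d\mathbf r\,|\nabla\theta-\nabla\theta_0|^2-\int d\mathbf r\,\delta\left|\nabla\theta-\tfrac13\tau\mathbf e_z\right|^2.\tag{10}$$

The angular average of $|\nabla\theta_0-\tau\mathbf e_z/3|^2$ is $\frac29(\tau-\bar\tau)^2$. Therefore

$$K\ge K_0-\frac29\int d\mathbf r\,\delta\,(\tau-\bar\tau)^2\quad\text{always},\qquad K\le K_0\quad\text{if }\delta\ge0.\tag{11}$$

Having $\tau=\bar\tau$ everywhere would make $\tau$ constant, which is impossible. So (9) strictly overestimates the mass for every attractive potential and strictly underestimates it for every repulsive one.

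## III. Results

### A. Binding energy across the resonance

Let $V\le0$ and $R^2|V|\le\Lambda$. Let $h$ solve $h''=Vh$ with $h(0)=0$ and $h(R)=1$. We assume that $h$ has no node in $(0,R]$, which selects the first resonance. In analogy with Ref. [5], define a length $R_*$ by

$$R_*^{-1/3}=3R^{-1/3}+\int_0^Rdr\,h^{10/3}r^{-4/3}.\tag{12}$$

For the resonant square well $R_*\approx0.02R$. Let $q$ be the unique positive root of

$$1+\left(\frac1a-\kappa\right)q=\frac{q^{7/3}}{R_*^{1/3}}.\tag{13}$$

*If $R$ and $R/|a|$ are small, then for either sign of $a$, and for $1/a=0$,*

$$E=-\frac{4\pi}5\,q\left[7+2\left(\frac1a-\kappa\right)q\right]\left[1+O(\gamma)\right],\qquad\gamma=R^{2/7}|\ln R|+\sqrt{R/|a|}.\tag{14}$$

*The constants depend only on $\Lambda$.* The derivation has four steps.

*(i) Exact matching.* Put $\alpha=-h'(R)=1/(a-R)$. Concavity gives $r/R\le h\le1+|\alpha|R$. Then $h'(0)=-\alpha+\int_0^R|V|h\,dr\lesssim1/R$, so $h\asymp r/R$ and $R_*\asymp R$. Let $\chi=ru$ and $Q=\chi(R)$. Inside the well,

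$$\left[h^2(\chi/h)'\right]'=h\chi\left(u^{4/3}-1\right)\ge0,\tag{15}$$

so $\chi\le Qh$. We integrate (15) over the well, and (6) against $e^{-\kappa(r-R)}$ outside it. This gives

$$1+\alpha Q-\kappa(Q-R)=I,\tag{16}$$

$$I=\int_0^Rdr\,h\chi\left(u^{4/3}-1\right)+\int_R^\infty dr\,e^{-\kappa(r-R)}r\left(F-\kappa^2w\right).$$

The inner integration alone shows that $|y'(R)|\le1+\alpha Q$.

*(ii) Size of $Q$.* Put $Y=y(R)=Q-R$. If $|y'(R)|\le Y/2R$, convexity gives $y\ge Y/2$ on $[R,2R]$, and (6) then gives $|y'(R)|\gtrsim Y^{7/3}R^{-1/3}$. In either case

$$\min\{Y/R,\;Y^{7/3}R^{-1/3}\}\lesssim1+|\alpha|Q.$$

As $|\alpha|R$ is small, it follows that $Q\lesssim R^{1/7}+(|\alpha|^3R)^{1/4}$.

In the other direction, (6), (7) and $\chi\le Qh$ give $I\le X+O(Q^2|\ln R|)$, where $X=Q^{7/3}R_*^{-1/3}$. Equation (16) then forces $Q\gtrsim\min\{|a|,R^{1/7}\}$. Altogether,

$$(Q^2R)^{1/3}\lesssim\gamma,\qquad R/Q\lesssim\gamma,\qquad Q^2|\ln R|\lesssim\gamma(1+X).\tag{17}$$

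The last bound uses $Q^2\asymp X^{6/7}R^{2/7}$.

*(iii) The equation for $Q$.* Integrating (15) twice gives $0\le Q-\chi/h\lesssim Q(Q^2R)^{2/3}$. Hence $\chi=Qh[1+O(\gamma)]$ in the well. Outside it, (7) gives, for $k=7/3$ and $k=10/3$,

$$0\le1-e^{-\kappa(r-R)}(y/Q)^k\lesssim\min\{1,\;R/Q+r+(Q^2r)^{2/3}\}.$$

The integral of the right-hand side against $R^{1/3}r^{-4/3}$ over $r>R$ is $O(R/Q+R^{1/3}+(Q^2R)^{1/3})=O(\gamma)$. Therefore

$$\int_R^\infty dr\,e^{-\kappa(r-R)}y^kr^{-4/3}=3Q^kR^{-1/3}[1+O(\gamma)],\tag{18}$$

and the same holds without the exponential.

It follows that $I=X+O(\gamma(1+X))$. Equation (16) also shows that $|\alpha|Q\lesssim1+X$, so we may replace $\alpha$ by $1/a$:

$$\frac{X-1}{Q}=\frac1a-\kappa+O\!\left(\gamma\,\frac{1+X}{Q}\right).$$

The derivative of the left-hand side with respect to $\ln Q$ is $(1+\frac43X)/Q$. Comparison with (13) gives $Q=q[1+O(\gamma)]$.

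*(iv) The energy.* Multiplying (4) by $u$ and integrating gives

$$E=-\frac25\int d\mathbf r\left(u^{10/3}-1\right).\tag{19}$$

Write $u^{10/3}-1=\frac52F+G$. Then $G(0)=G'(0)=0$ and $G''=\frac{70}9w(1+w)^{1/3}$, so $0\le G-w^{10/3}\le\frac{35}{27}w^3$. By (6),

$$\int_R^\infty dr\,r^2F=y(R)+R|y'(R)|=Q[1+O(\gamma)].$$

By (17) and (18), the outer integral of $r^2G$ and the inner integral of $r^2(u^{10/3}-1)$ add up to $QX+O(\gamma Q(1+X))$. Thus $E=-4\pi Q(1+\frac25X)[1+O(\gamma)]$. With step (iii) and (13), this is (14).

Equation (14) contains three regimes. For $R\ll-a\ll R^{1/7}$ it gives the familiar $E\simeq4\pi a$. For $R\ll a\ll R^{1/7}$ it gives $E\simeq-\frac{8\pi}5R_*^{1/2}a^{-5/2}$. At resonance, and at any fixed $a\neq0$ as $R\to0$,

$$E=-\frac{28\pi}5R_*^{1/7}+4\pi\left(\kappa-\frac1a\right)R_*^{2/7}+O\!\left(R^{3/7}|\ln R|\right).\tag{20}$$

The resonant energy is thus not a fixed fraction of $\mu$. It scales as $n^{5/7}$ and vanishes with the range, although very slowly.

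### B. Impurity with a two-body bound state

Now fix any attractive potential $\Phi$ that has a bound state. Let $n\to0$, so that $R\to0$ in units of $\ell$. Define

$$\nu=4\pi\left(\frac{3m}{8m_r\xi}\right)^{3/2},\qquad\sigma=\sqrt2-1.$$

*For $R<r<1$ the number of bosons per volume $\ell^3$ is*

$$\eta u^2=\frac{\nu}{4\pi r^3}\left[1+O\!\left((R/r)^\sigma+r^{3/2}\right)\right],\tag{21}$$

*and the polaron parameters are*

$$\begin{aligned}Z&\asymp R^{\nu}\propto n^{\nu/3},& m_I^*&=m_I+m_r\left[\nu|\ln R|+O(1)\right],\\ N&=\nu|\ln R|+O(1),&\varepsilon_I&=\varepsilon_I|_{n\to0}-\mu\left[\nu|\ln R|+O(1)\right].\end{aligned}\tag{22}$$

*The potential affects only the bounded terms and the density-independent part of the energy.*

We first prove a general statement. Suppose that $u\ge1$ solves (4) with $V=0$ for $r>r_0$, where $r_0<1$. Suppose also that $u(r_0)\asymp r_0^{-3/2}$ and $\int_{r<r_0}u^2\lesssim1$.

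The equation $\nabla^2S=S^{7/3}$ has the singular solution [13]

$$S=Cr^{-3/2},\qquad C=(3/4)^{3/4}.$$

Following Sommerfeld's treatment of the Thomas-Fermi atom [14], put $x=A(r_0/r)^\sigma$ with $A>0$, and

$$U_+=S(1+x),\qquad U_-=S(1+x)^{-3/4}.$$

Using $\sigma^2+2\sigma=1$, direct differentiation gives

$$\nabla^2U_+=S^{7/3}\left(1+\tfrac73x\right)\le U_+^{7/3},\qquad \nabla^2U_--U_-^{7/3}=\frac{21\sigma^2x^2}{16(1+x)^2}\frac{U_-}{r^2}\ge0.\tag{23}$$

On the other hand, $\nabla^2w=F\ge w^{7/3}$ and $\nabla^2u\le u^{7/3}$. Choose $A$, independently of $r_0$, so large that $U_-\le u$ and $w\le U_+$ at $r_0$. The maximum principle then gives

$$U_-\le u\le1+U_+\qquad(r\ge r_0).$$

On $r_0<r<1$, each of $u^2$, $w^2$ and $\delta$ therefore equals $S^2[1+O((r_0/r)^\sigma+r^{3/2})]$. For $r>1$, (7) gives $w\lesssim e^{-\kappa r}$.

For the mass, (11) gives $K\le\int\delta$. Conversely, take $\theta=z$ for $r<1$ and cut it off smoothly on $1<r<2$. Then (8) gives $K\ge\int\delta-O(1)$. We conclude that

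$$\int d\mathbf r\,\delta,\quad\int d\mathbf r\,w^2,\quad K\;=\;4\pi C^2|\ln r_0|+O(1).\tag{24}$$

It remains to check the hypotheses with $r_0=R$. Comparison with a constant gives $u\le(1+\max|V|)^{3/4}\lesssim R^{-3/2}$.

For the lower bound, let $\psi>0$ be the ground state of $-\nabla^2+V$, with eigenvalue $-E_b$, where $E_b\asymp R^{-2}$. Normalize it by $\max\psi=E_b^{3/4}$. For $\psi$, the left-hand side of (4) equals $\psi(\psi^{4/3}-E_b-1)<0$, so $u\ge\psi$ by (5). The shape of $\psi$ as a function of $r/R$ does not depend on $n$, hence $\psi(R)\asymp R^{-3/2}$. Since $4\pi C^2\eta=\nu$, this proves (21) and the formulas for $Z$, $m_I^*$ and $N$.

The energy follows from the thermodynamic relation $d\varepsilon_I/d\mu=-N$ [5], which can be checked directly. Under a common dilation of $u$ and of the potential, the first two terms of (2) scale as $R$ and the third as $R^3$. Hence $R\,dE/dR=E+2\int W$. With $R\propto\mu^{1/2}$ and (19),

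$$\frac{d\varepsilon_I}{d\mu}=\eta\left(\tfrac32E+\int d\mathbf r\,W\right)=-N.$$

Integrating from $\mu=0$ completes (22).

For $m_I=m$, the two Bertsch parameters used in Ref. [3], $\xi=3.40$ and $5.32$, give $\nu\approx1.30$ and $0.67$. The logarithms are a consequence of scale invariance. A non-linear term $u^k$ has the singular solution $r^{-2/(k-1)}$, and its square is $r^{-3}$ only for $k=7/3$. In contrast to Ref. [4], the residue vanishes here while the medium remains strongly interacting.

### C. Residue and effective mass across the resonance

We return to the assumptions of Sec. III A. Let $y_q$ be the decaying solution of (6) on $(0,\infty)$ with $y_q(0)=q$. It is the limit, as $r_1\to0$, of the solutions with $y(r_1)=q$, all of which obey (7). This is a weakly singular solution in the sense of Ref. [13].

Let $\mathcal Z(q)$ and $\mathcal K(q)$ be the values of $\int w^2$ and $K$ for $w=y_q/r$. These functions contain no parameters. *With $q$ the root of (13),*

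$$\begin{aligned}-\ln Z&=\eta\left[\mathcal Z(q)+O\!\left(\gamma\ln(1+q^2)\right)\right],\\ m_I^*-m_I&=m_r\eta\left[\mathcal K(q)+O\!\left(\gamma\ln(1+q^2)\right)\right],\end{aligned}\tag{25}$$

*and*

$$\begin{aligned}q\le1:&\quad\mathcal Z=\sqrt3\,\pi q^2+O(q^3),\qquad\mathcal K=\frac{4\pi}{\sqrt3}q^2+O\!\left(q^3\ln\frac2q\right),\\ q\ge1:&\quad\mathcal Z=3\sqrt3\,\pi\ln q+O(1),\qquad\mathcal K=3\sqrt3\,\pi\ln q+O(1).\end{aligned}\tag{26}$$

We begin with (26). For $q\ge1$, take $r_0=c/q^2$ with a small constant $c$. By (7), $q/2\le y_q\le q$ on $[0,r_0]$. The hypotheses behind (24) then hold, and (24) gives the second line.

For $q\le1$, we invert $\kappa^2-d^2/dr^2$ in (6) with a Dirichlet condition at the origin. The Green function is at most $se^{-\kappa|r-s|}$, where $s$ is the source point. Hence the $L^2(dr)$ norm of $y_q-qe^{-\kappa r}$ is bounded by a constant times

$$\int_0^\infty ds\,s\left(q^{7/3}s^{-4/3}+q^2s^{-1}\right)e^{-2\kappa s}\lesssim q^2.$$

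This gives $\mathcal Z=2\pi q^2/\kappa+O(q^3)$. For the mass we use

$$\frac{\delta^2}{3+\delta}=\tfrac43w^2+O(\min\{w^2,w^3\}),\qquad w\le\frac qre^{-\kappa r},\qquad\tau,\bar\tau\lesssim\min\{1,q/r\}.$$

Both $K_0-\frac43\mathcal Z$ and the gap in (11) are then $O(q^3\ln(2/q))$, which proves the first line.

We turn to (25). By Sec. III A and (7), $y(R)=y_q(R)[1+O(\gamma)]$. Since $F$ increases and $F(tw)\ge tF(w)$ for $t\ge1$, a solution of (6) multiplied by $t$ is a supersolution. Consequently

$$y=y_q[1+O(\gamma)]\qquad\text{for all }r\ge R.$$

In the ball $r<R$ both profiles satisfy $u\lesssim q/r$. The ball therefore contributes $O(q^2R)=O(\gamma\ln(1+q^2))$ to $\int w^2$ and to $\int\delta$. This proves the formula for $Z$.

For the mass we need two stability properties of $K$.

First, removing the ball changes $K$ by at most $\int_{r<R}\delta$. Indeed, the ball enters $J$ through the term

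$$\int_{r<R}d\mathbf r\,\delta\left(1-|\mathbf e_z-\nabla\theta|^2\right),$$

which is at most $\int_{r<R}\delta$. It suffices to show that this term is non-negative for the optimal phase of the profile with $\delta=0$ in the ball. That phase has the form $z-\theta=f(r)z/r$, where $(r^2u^2f')'=2u^2f$. The function $f$ is positive, equals $c_0r$ in the ball, and has $f/r\to1$ and $f'\to1$ at infinity. The equation for $f$ implies

$$\left(\frac{u^2f^2f'}{r^2}\right)'=\frac{2u^2f}{r^2}\left(f'-\frac fr\right)^2\ge0.$$

Thus $c_0^3\le1$, and $|\mathbf e_z-\nabla\theta|=c_0\le1$ in the ball, as required.

Second, a relative change of $\delta$ by $O(\gamma)$ changes $J[\theta]$ by at most a constant times

$$\gamma\int d\mathbf r\left\{\frac{\delta^2}{1+\delta}+2(1+\delta)|\nabla\theta|^2\right\}.$$

At the optimal phase, $\int(1+\delta)|\nabla\theta|^2=K\le\int\delta^2/(1+\delta)\le4\int w^2$. So $K$ changes by $O(\gamma\int w^2)$. We remove the ball from both profiles and then compare them outside it. This completes (25).

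At resonance, and at any fixed $a\ne0$ as $R\to0$, we obtain

$$-\ln Z\simeq\sqrt3\,\pi\eta R_*^{2/7},\qquad m_I^*-m_I\simeq\frac{4\pi}{\sqrt3}\,m_r\eta R_*^{2/7}.\tag{27}$$

The impurity becomes bare in this limit. The ratio $4/3$ between the two coefficients is the same as in the dilute gas [5,6].

This explains the weak dressing found numerically in Ref. [3]. For a resonant square well with $R=0.01$, $\xi=3.40$ and $m_I=m$, Eq. (13) gives $q\approx0.26$. The leading terms of (26) then give $Z\approx0.95$ and $m_I^*\approx1.04\,m_I$. These numbers are only indicative, because $\gamma$ is not yet small at such a range.

A non-trivial zero-range limit of $Z$ and $m_I^*$ requires the scattering length to shrink with the range, as $a\simeq(R_*/q^4)^{1/3}$. For $R\ll a\ll R^{1/3}$ one finds $-\ln Z\simeq\frac\nu2\ln(R_*/a^3)$. This joins (22) at $a\sim R$.

### D. Repulsive polaron

For a hard sphere of radius $a$, put $u=1-aY(x)/r$ with $r=a+x$ and $Y(0)=1$. By (4), $r(1-u)$ is convex and decays, so $0\le Y\le1$. Substitution into (2) gives, for every $a$,

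$$E=4\pi a\left[1+s(a)\,a+\tfrac2{15}a^2\right],\tag{28}$$

$$s(a)=\min_Y\int_0^\infty dx\left\{Y'^2+Y^2\,\omega\!\left(1-\frac{aY}{a+x}\right)\right\}.$$

Since $\omega$ increases, $s(a)$ decreases with $a$. Replacing the argument of $\omega$ by $1-Y$ or by $1$ yields

$$2\int_0^1du\,\sqrt{W(u)}\;\le\;s(a)\;\le\;\kappa.\tag{29}$$

Both bounds are sharp. The lower one is reached as $a\to\infty$, as one sees by using the planar minimizer as a trial function. The upper one is reached as $a\to0$: keeping the $\omega$ term only for $x>\sqrt a$ gives $1/s\le\sqrt a+\omega(1-\sqrt a)^{-1/2}$.

The two bounds are about $0.82$ and $1.15$. Their midpoint, inserted in (28), gives the energy within about 11% at every radius. By (11), the hard-sphere polaron is strictly heavier than formula (9) predicts.

## IV. Summary

We have obtained an analytic solution, with error bounds, of the MF problem of a short-range impurity in a unitary Bose gas. One parameter, the root of (13), governs the binding energy, the residue and the effective mass across the resonance. At resonance the dressing disappears with the range, as $R^{1/7}$ in the energy and as $R^{2/7}$ in $\ln Z$ and in the induced mass. If the potential binds a boson, the residue instead vanishes as $n^{\nu/3}$ and the mass diverges logarithmically, with the universal coefficient $\nu$.

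The solution also shows where the ansatz fails. For $a\gg R$ on the bound side, (14) gives a much smaller binding than the dimer energy when the gas is dilute. The functional therefore does not describe the true ground state there. It also omits Efimov states and losses. Whether the $1/r^3$ cloud and the exponent $\nu$ survive quantum fluctuations is an open question, which Monte Carlo simulations could address.
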